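\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\heat}[1]{\mathrm{e}^{#1\Delta}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textsc{Global Weak Solutions for Energy-Critical Biharmonic Wave Maps into Arbitrary Closed Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
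\maketitle

\begin{abstract}
Biharmonic wave maps solve the plate equation under the constraint that the unknown stays on a closed submanifold $N$ of a Euclidean space. Their energy is critical in four space dimensions. To our knowledge, global solutions for large data have been constructed in this dimension only for round spheres, whose symmetries turn the equation into a conservation law. We prove that every datum of finite energy on $\R^4$ gives rise to a global weak solution, for every closed target $N$. The proof rests on a weak compactness theorem below a threshold of energy concentration. The equation has infinite speed of propagation, so concentrations cannot be confined by light cones as they are for wave maps. We show instead that they disperse. In a suitable moving frame the map solves a Schr\"odinger equation, from which we derive a time-averaged decay of the amplitude at small scales. This estimate holds directly for weak solutions.
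\end{abstract}

\bigskip

\textbf{Mathematics Subject Classification (2020)}: 35D30, 35L76, 35Q55, 58J45

\textbf{Keywords}: Biharmonic wave maps, global weak solutions, weak compactness, moving frames, dispersive estimates

\tableofcontents

\section{Introduction}

Many fields in continuum physics take their values in a curved manifold. Magnetizations, directors of liquid crystals and microrotations are familiar examples. If such a field has inertia and its stored energy is the Dirichlet integral, it evolves as a wave map. If the medium resists bending rather than stretching, the stored energy involves second derivatives, and the wave operator is replaced by the operator of the vibrating plate. The resulting evolutions are called \emph{biharmonic wave maps} \cite{HLS,HLSS}.

In both models the reaction of the constraint is quadratic in the derivatives that the energy controls. It is therefore only integrable, and it need not converge to the expected limit along a sequence of bounded energy. Symmetries of the target remove this obstacle. Without them, the existence of solutions in the energy class becomes a question of compensated compactness.

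\subsection{Mathematical formulation}

Let $N\subset\R^L$ be a closed submanifold. Biharmonic wave maps are the critical points of the action $\frac12\iint(|\partial_tu|^2-|\Delta u|^2)\dd x\dd t$ among maps $u:[0,\infty)\times\R^n\to N$. The Cauchy problem is
\begin{equation}\label{BWM}
\partial_t^2u+\Delta^2u\perp T_uN,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Smooth solutions conserve the energy
\[
E(u,\partial_tu)=\frac12\int_{\R^n}|\partial_tu|^2+|\Delta u|^2\dd x .
\]
The scaling $u\mapsto u(\lambda^2t,\lambda x)$ preserves the equation and multiplies the energy by $\lambda^{4-n}$. Thus $n=4$ is the critical dimension. It is also the first dimension in which maps of finite energy can be discontinuous.

We first recall the corresponding theory for wave maps. Shatah \cite{Shatah} constructed global weak solutions for spheres, and Freire \cite{Freire} did so for compact homogeneous spaces. General closed targets were reached in the critical dimension $n=2$ by M\"uller and Struwe \cite{MS}. Their proof uses the compactness method of Freire, M\"uller and Struwe \cite{FMS}, which combines H\'elein's moving frames \cite{Helein} with the energy inequality on light cones.

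For \eqref{BWM}, Herr, Lamm and Schnaubelt \cite{HLS} proved the analogue of Shatah's theorem: if $N$ is a round sphere, global weak solutions exist in the energy space. Their argument depends on the conservation laws generated by rotations. For general closed targets, Herr, Lamm, Schmid and Schnaubelt \cite{HLSS} established local well-posedness in Sobolev spaces of high order. Schmid showed that these solutions are global if $n\le2$ \cite{Schmid1}, and obtained global results for small data in critical Besov spaces if $n\ge3$ \cite{Schmid2}. The parabolic counterpart of \eqref{BWM} has global weak solutions for every closed target when $n=4$ \cite{Wang}. We are not aware of a theorem of M\"uller--Struwe type for \eqref{BWM}, and the purpose of this paper is to prove one.

As in \cite{MS,HLSS}, we approach the problem through a viscous regularization, namely
\begin{equation}\label{VBWM}
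\partial_t^2u-\varepsilon\Delta\partial_tu+\Delta^2u\perp T_uN,\qquad\varepsilon\in[0,1].
\end{equation}

\subsection{Main result}

Our standing assumptions are the following.
\begin{itemize}
\item[(A.1)] The space dimension is $n=4$. The target $N\subset\R^L$ is a smooth compact submanifold without boundary. We write $P(p)$ for the orthogonal projection of $\R^L$ onto $T_pN$.
\item[(A.2)] The data satisfy $\nabla^2u_0\in L^2(\R^4)$ and $u_1\in L^2(\R^4)$, with $u_0\in N$ and $u_1\in T_{u_0}N$ almost everywhere.
\end{itemize}

\begin{definition}\label{def:weak}
Let $I$ be an interval. A map $u:I\times\R^4\to N$ is a \emph{weak solution} of \eqref{VBWM} on $I$ if $\partial_tu,\nabla^2u\in L^\infty(I;L^2(\R^4))$ and
\begin{equation}\label{weak}
\int_I\int_{\R^4}-\partial_tu\cdot\partial_tV+(\Delta u-\varepsilon\partial_tu)\cdot\Delta V\dd x\dd t=0
\end{equation}
whenever $V=P(u)\varphi$, with $\varphi$ smooth, $\R^L$-valued and compactly supported in the interior of $I\times\R^4$. A weak solution with $\varepsilon=0$ is a \emph{weak biharmonic wave map}.
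\end{definition}

For a weak solution, $\partial_tu$ and $\nabla^2u$ are weakly continuous in time with values in $L^2$ (see Section \ref{sec:notation}). Hence $E_u(t)=E(u(t),\partial_tu(t))$ is defined for every $t$.

\begin{theorem}\label{MR}
Assume {\rm(A.1)--(A.2)}. There exists a weak biharmonic wave map $u$ on $[0,\infty)$ with the following properties:
\begin{itemize}
\item It satisfies $u(0)=u_0$, and $(\partial_tu(t),\nabla^2u(t))\to(u_1,\nabla^2u_0)$ strongly in $L^2(\R^4)$ as $t\to0$.
\item The energy inequality $E_u(t)\le E(u_0,u_1)$ holds for every $t\ge0$.
\item The half-line $[0,\infty)$ splits into at most $1+E(u_0,u_1)/\theta$ intervals, on each of which $u$ is a limit of weak solutions of \eqref{VBWM} as $\varepsilon\to0$. The constant $\theta>0$ depends only on $N$.
\end{itemize}
\end{theorem}

We deduce Theorem \ref{MR} from a compactness result. It applies to arbitrary weak solutions, with no assumption of regularity or of energy conservation.

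\begin{theorem}\label{COMP}
Assume {\rm(A.1)}. There exists $\eta>0$, depending only on $N$, with the following property. Let $u^k$ be weak solutions of \eqref{VBWM} on $[0,T]$ with viscosities $\varepsilon_k\ge0$, where $\varepsilon_k\to0$. Suppose that $\sup_{k,t}E_{u^k}(t)<\infty$ and that, for some $K\ge1$,
\begin{equation}\label{Key}
\norm{\big(|\partial_tu^k(t)|+|\nabla^2u^k(t)|-K\big)_+}_{L^2(\R^4)}\le\eta\qquad\text{for all $k$ and all }t\in[0,T].
\end{equation}
Then a subsequence converges in $C([0,T];L^2_{\rm loc}(\R^4))$ to a weak biharmonic wave map.
\end{theorem}

\begin{remark}
Theorem \ref{MR} places no restriction on the size of the data, on the limit of $u_0$ at infinity, or on the geometry of $N$. It does not assert uniqueness, and our method does not reach the supercritical dimensions $n\ge5$.
\end{remark}

We now outline the proofs. Following the strategy of \cite{FMS,Helein}, we test the equation with a tangent frame whose covariant derivatives are small. We build the frame by parallel transport along the heat regularization of $u$, which is a variant of Tao's caloric gauge \cite{Tao}. Its covariant derivatives then carry a factor $A_S(t)$, the amplitude of $u(t)$ at length scales below $\sqrt S$ (see \eqref{defA}). Assumption \eqref{Key} makes this amplitude small. This is not yet enough, since in dimension four a wave packet of fixed small energy can have fixed amplitude at arbitrarily small scales. Moreover, such packets travel arbitrarily fast, so the light cone argument of \cite{FMS} is not available.

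The main step is to prove that $A_S$ tends to zero in $L^2(0,T)$ as $S\to0$, uniformly along the sequence. The components of $\partial_tu+i\Delta u$ in the frame solve a Schr\"odinger equation. One part of its source is bounded in $L^1(\R^4)$ by $\eta^2A_S$, and we treat it with the integrable decay of the Schr\"odinger kernel. The other part is a first order term with a coefficient of size $A_S^2$. We absorb it by inserting into Duhamel's formula a damping whose rate depends on the scale and on the solution. This device is a continuous version of the use of Strichartz estimates on frequency-dependent time intervals \cite{BGT,KT,Tataru}. The outcome is the contraction inequality \eqref{contraction}.

Finally, the viscous solutions satisfy \eqref{Key} as long as their limit has lost less than a fixed amount of energy. Once this amount is lost we restart the construction, as Struwe did for the harmonic map flow \cite{Struwe}.

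\section{Notation and function spaces}\label{sec:notation}

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^4)$ and we sum over repeated spatial indices. Unless otherwise stated, $C$ depends only on $N$. We fix $\pi\in C_c^\infty(\R^L;\R^L)$ which equals the nearest point projection onto $N$ in a tubular neighborhood of $N$. Then $d\pi=P$ on $N$. For a map $u$ with values in $N$ we set
\[
H=|\partial_tu|+|\nabla^2u|,\qquad Z=\partial_tu+i\Delta u .
\]
First derivatives of $u$ are tangent to $N$. Differentiating $P(u)\partial_ju=\partial_ju$ therefore gives
\begin{equation}\label{normal}
(I-P(u))\partial_tu=0,\qquad(I-P(u))\Delta u=\partial_j(P(u))\,\partial_ju .
\end{equation}

Let $M$ be the Hardy--Littlewood maximal operator in $x$, which is bounded on $L^p$ for $p>1$ \cite{Stein}. For $\operatorname{Re}z>0$, the operator $\heat z$ is the convolution with $g_z(x)=(4\pi z)^{-2}\exp(-|x|^2/4z)$. For $s>0$ we have
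\begin{equation}\label{heat}
|\heat sf|+\sqrt s\,|\nabla\heat sf|\le CMf,\qquad\norm{\heat sf}_\infty\le Cs^{-1}\norm f_2 .
\end{equation}
Let $f$ be bounded with $\nabla^2f\in L^2$, so that $\norm{\nabla^2f}_2=\norm{\Delta f}_2$. Integrating $\partial_s\nabla\heat sf=\nabla\heat s\Delta f$, we find
\begin{equation}\label{telescope}
|\nabla\heat sf|\le|\nabla\heat\sigma f|+C\sqrt\sigma\,M(\nabla^2f),\qquad0\le s\le\sigma .
\end{equation}
Since $|\nabla\heat sf|\le C\sigma^{-1/2}\norm f_\infty$ for $s\ge\sigma$, optimizing in $\sigma$ gives the pointwise Gagliardo--Nirenberg inequality (cf.\ \cite{MSh}) and its integrated form:
\begin{equation}\label{GN}
\sup_{s\ge0}|\nabla\heat sf|^2\le C\norm f_\infty M(\nabla^2f),\qquad\norm{\nabla f}_{2p}^2\le C_p\norm f_\infty\norm{\nabla^2f}_p\quad(p>1).
\end{equation}
If $f$ takes values in $N$, the Gaussian Poincar\'e inequality yields
\begin{equation}\label{dist}
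\dist(\heat sf,N)^2\le\heat s|f|^2-|\heat sf|^2\le2s\,\heat s|\nabla f|^2 .
\end{equation}

We will use three elementary properties of weak solutions.

\medskip\noindent\textbf{(W1) Test functions.}
Call a field $\varphi$ \emph{admissible} if it is bounded, has compact support in the interior of $I\times\R^4$, and satisfies $\partial_t\varphi,\nabla^2\varphi\in L^2$. Let $f$ be a bounded matrix field with $\partial_tf,\nabla^2f\in L^\infty(I;L^2)$. By \eqref{GN}, $f\varphi$ is admissible. If $\varphi_j$ are mollifications of $\varphi$, then $\partial_t(f\varphi_j)$ and $\Delta(f\varphi_j)$ converge in $L^2$, by \eqref{GN} and dominated convergence. Hence, if \eqref{weak} holds for $V=f\varphi$ with $\varphi$ smooth, it holds with $\varphi$ admissible. Taking $f=P(u)$, we see that a weak solution satisfies \eqref{weak} for every admissible $V$ with $P(u)V=V$.

\medskip\noindent\textbf{(W2) Continuity in time and gluing.}
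By \eqref{normal}, Definition \ref{def:weak} amounts to the identity
\begin{equation}\label{momentum}
\frac{\mathrm d}{\mathrm dt}\int_{\R^4}\partial_tu\cdot\varphi\dd x=\int_{\R^4}\partial_tu\cdot\partial_t(P(u)\varphi)-(\Delta u-\varepsilon\partial_tu)\cdot\Delta(P(u)\varphi)\dd x
\end{equation}
for smooth $\varphi$ with compact support in $x$. The right-hand side is bounded in terms of $\varphi$ and of the energy. In addition, $\norm{u(t)-u(t')}_2\le|t-t'|\sup\norm{\partial_tu}_2$. It follows that $Z$ is weakly continuous in $L^2$ on the closure of $I$. At each time of this closure, $(u,\partial_tu)$ satisfies (A.2). Two weak solutions on adjacent intervals, with the same data at the common endpoint, form a weak solution on the union.

\medskip\noindent\textbf{(W3) Subsequences.}
The bounds in (W2) are uniform in $\varepsilon$. By the Arzel\`a--Ascoli theorem, any sequence of weak solutions on $[0,T]$ with bounded energy has a subsequence such that
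\begin{equation}\label{conv}
u^k\to u\ \text{ in }C([0,T];L^2_{\rm loc}),\qquad\sup_{t\in[0,T]}|\langle Z^k(t)-Z(t),f\rangle|\to0\ \text{ for every }f\in L^2 .
\end{equation}
The limit $u$ takes values in $N$, and its field $Z$ is weakly continuous.

\section{Global existence for the regularized problem}\label{sec:viscous}

\begin{theorem}\label{VISC}
Assume {\rm(A.1)--(A.2)} and let $\varepsilon\in(0,1]$. Then \eqref{VBWM} has a weak solution on $[0,\infty)$ with data $(u_0,u_1)$ such that $E_u(t)\le E(u_0,u_1)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $\varepsilon$. Let $\mathcal L=\partial_t^2-\varepsilon\Delta\partial_t+\Delta^2$. Choose $\zeta\in\mathbb C$ with $|\zeta|=1$ and $2\operatorname{Re}\zeta=\varepsilon$, and set $W=\partial_tu-\bar\zeta\Delta u$. Then $\mathcal Lu=(\partial_t-\zeta\Delta)W$. Both $\partial_tu$ and $\Delta u$ are linear combinations of $\operatorname{Re}W$ and $\operatorname{Im}W$. We consider the equation
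\begin{equation}\label{semilinear}
\mathcal Lu=\mathcal F(u),\qquad\mathcal F(u):=\mathcal L(\pi(u))-d\pi(u)\mathcal Lu .
\end{equation}
Count $\partial_t$ as a derivative of order two. By the chain rule, each term of $\mathcal F(u)$ is a smooth function of $u$ times a product of at least two derivatives of $u$, whose orders add up to four. In particular,
\begin{equation}\label{Fbound}
|\mathcal F(u)|\le C|\nabla u|\big(|\nabla\partial_tu|+|\nabla^3u|\big)+C\big(H+|\nabla u|^2\big)^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: Smooth data.}
Assume that $\nabla^2u_0$ and $u_1$ belong to all Sobolev spaces $H^l$. For $l\ge3$, the map $(u-u_0,\partial_tu)\mapsto\mathcal F(u)$ is Lipschitz from bounded sets of $H^{l+2}\times H^l$ to $H^{l-1}$. For $t\le1$, the operator $\heat{t\zeta}$ maps $H^{l-1}$ to $H^l$ with norm at most $Ct^{-1/2}$. The contraction principle therefore gives a maximal smooth solution of \eqref{semilinear}.

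We check that it stays on $N$. While $u$ lies in the tubular neighborhood, set $\xi=u-\pi(u)$ and $Q=I-P(\pi(u))$. Then $Q\xi=\xi$. By \eqref{semilinear}, $\mathcal L\xi=-d\pi(u)\mathcal Lu$, and so $Q\mathcal L\xi=0$. Hence
\[
\mathcal L\xi=\mathcal L(Q\xi)-Q\mathcal L\xi .
\]
The right-hand side is linear in $\xi$, of order at most three, with bounded smooth coefficients. Since $\xi$ and $\partial_t\xi$ vanish at $t=0$, uniqueness for this linear problem gives $\xi=0$. Thus $u$ takes values in $N$, and \eqref{semilinear} reduces to $P(u)\mathcal Lu=0$. Multiplying by $\partial_tu$, we see that $E_u$ is non-increasing.

\medskip\noindent\textbf{Step 2: A lower bound for the lifespan.}
We first show that the solution continues as long as $\int\norm{\nabla W}_2^2\dd t$ is finite. From \eqref{GN}, \eqref{Fbound} and the Calder\'on--Zygmund and Sobolev inequalities,
\[
\norm{\mathcal F(u)}_2\le C\norm{\nabla u}_8\norm{\nabla W}_{8/3}+C\norm W_4^2\le C\norm{\nabla W}_2\norm{\Delta W}_2^{1/2}+C\norm{\nabla W}_2^2 .
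\]
Testing the equation for $W$ with $-\Delta\overline W$ gives $\frac{\mathrm d}{\mathrm dt}\norm{\nabla W}_2^2\le C\norm{\nabla W}_2^4$. By Gronwall's lemma, $W$ stays bounded in $H^1$. Then $\mathcal F(u)$ is bounded in $L^q$ for $4/3\le q<2$, and Duhamel's formula bounds $\nabla W$ in $L^r$ for $2\le r<4$. In turn, $\mathcal F(u)$ is bounded in $L^3$ and $\nabla W$ is bounded in $L^6$. Hence $\nabla u$, $\nabla^2u$ and $\partial_tu$ are bounded, and the Moser product estimates control all higher norms.

Next, let $X(T)=\norm W_{L^4(0,T;L^{8/3})}+\norm{\nabla W}_{L^2(0,T;L^2)}$. Let $X_0(T)$ be the same quantity for $\heat{t\zeta}W(0)$. Since $\norm{\nabla u}_8\le C\norm W_{8/3}$, we obtain from \eqref{GN} and \eqref{Fbound} that
\[
\norm{\mathcal F(u)}_{8/5}\le C\norm W_{8/3}\norm{\nabla W}_2,\qquad\text{so that}\qquad\norm{\mathcal F(u)}_{L^{4/3}(0,T;L^{8/5})}\le CX(T)^2 .
\]
We apply the $L^2$ energy estimate to $W-\heat{t\zeta}W(0)$ and use $\norm f_{8/3}^2\le C\norm f_2\norm{\nabla f}_2$. This gives $X\le X_0+CX^2$. By continuity, $X\le2X_0$ as long as $X_0$ is small. Moreover, $X_0(T)\to0$ as $T\to0$, uniformly for $W(0)$ in a compact subset of $L^2$. For such data the solutions therefore exist on a common interval $[0,T]$, and $X(T)$ is uniformly bounded.

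\medskip\noindent\textbf{Step 3: Local solutions for data of finite energy.}
Given data as in (A.2), set $u_0^j=\pi(\heat{s_j}u_0)$ and $u_1^j=P(u_0^j)\heat{s_j}u_1$, with $s_j\to0$. Since $|\nabla u_0|^2\in L^2$, the right-hand side of \eqref{dist} tends to zero uniformly. So $u_0^j$ takes values in $N$ for large $j$. By \eqref{GN} and dominated convergence, $(u_1^j,\nabla^2u_0^j)\to(u_1,\nabla^2u_0)$ in $L^2$.

By Step 2, the corresponding solutions exist on a common interval $[0,T]$. The fields $W^j$ are bounded in $L^2(0,T;H^1)$, and $\partial_tW^j$ is bounded in $L^{4/3}(0,T;H^{-1})$. By the Aubin--Lions lemma, $\partial_tu^j$ and $\Delta u^j$ converge strongly in $L^2_{\rm loc}$ along a subsequence satisfying \eqref{conv}. The fields $\partial_t(P(u^j)\varphi)$ and $\Delta(P(u^j)\varphi)$ converge weakly in $L^2$. The limit is thus a weak solution with data $(u_0,u_1)$. The energy inequality follows by lower semicontinuity.

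\medskip\noindent\textbf{Step 4: Continuation.}
Consider the weak solutions on intervals $[0,T)$ which have the given data and satisfy the energy inequality. Order them by extension. The union of a chain is again such a solution, so Zorn's lemma provides a maximal one. If its endpoint $T$ were finite, (W2) would give data at time $T$ with energy at most $E(u_0,u_1)$. Step 3 and (W2) would then extend the solution. Hence $T=\infty$.
\end{proof}

\section{Weak compactness below the concentration threshold}\label{sec:compact}

In Sections \ref{sub:frame} and \ref{sub:disp}, $u$ is a weak solution of \eqref{VBWM} on $[0,T]$ which satisfies \eqref{Key} and $E_u\le E_*$. The number $\eta\in(0,1]$ will be chosen small in terms of $N$ alone.

\subsection{A moving frame and its pointwise estimates}\label{sub:frame}

Set $\M=MH$, $m=M((H-K)_+)$ and $S_0=\eta/K$. By \eqref{Key} and \eqref{heat},
\begin{equation}\label{Msplit}
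\M\le m+K,\qquad\norm{m(t)}_2\le C\eta,\qquad s\,\heat s\M\le C\eta\quad\text{for }s\le S_0 .
\end{equation}
Let $U(s)=\heat su$. We define the amplitude of $u$ below the length scale $\sqrt S$ by
\begin{equation}\label{defA}
A_S(t)=\sup_{0<s\le S}\Big(\sqrt s\,\norm{\nabla U(s,t)}_\infty+s\,\norm{\partial_tU(s,t)}_\infty\Big).
\end{equation}
It is non-decreasing in $S$. Since $|\nabla u|^2\le C\M$ by \eqref{GN}, we deduce from \eqref{dist} and \eqref{Msplit} that
\begin{equation}\label{Asmall}
A_{S_0}(t)+\dist(U(s),N)\le C\sqrt\eta\qquad\text{for }s\le S_0 .
\end{equation}
We take $\eta$ so small that $A_{S_0}\le1/2$ and that $U(s)$ lies in the tubular neighborhood. We then set
\[
v(s)=\pi(U(s)),\qquad\Pi(s)=P(v(s)),\qquad0\le s\le S_0 .
\]

Now fix $S\in(0,S_0]$ and write
\[
A=A_S(t),\qquad\mu(s)=\min\{\M,A/s\},\qquad\mu(0)=\M,\qquad w=A\M+S^{-1}.
\]
Splitting the integrals at $A/\M$, we find
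\begin{equation}\label{integrals}
\int_s^\infty\mu(\sigma)^2\dd\sigma\le2A\mu(s),\qquad\int_s^\infty\frac{\mu(\sigma)}{\sqrt\sigma}\dd\sigma\le4\sqrt{A\mu(s)} .
\end{equation}
For $0<s\le S$ we have
\begin{equation}\label{Ubounds}
|\partial_tU|+|\nabla^2U|+|\nabla U|^2+\sqrt s\big(|\nabla\partial_tU|+|\nabla^3U|\big)\le C\mu(s).
\end{equation}
Here the bound by $\M$ follows from \eqref{heat} and \eqref{GN}. The bound by $A/s$ follows from \eqref{defA} and $U(s)=\heat{(s/2)}U(s/2)$. Taking $\sigma=\min\{S,A/\M\}$ in \eqref{telescope}, and using \eqref{defA} for $s\ge\sigma$, we also get a refined interpolation inequality in the spirit of \cite{GMO}:
\begin{equation}\label{refined}
|\nabla U(s)|^2\le Cw\qquad\text{for }0\le s\le S .
\end{equation}
Since $\partial_sU=\Delta U$, the chain rule shows that $f=v$ and $f=\Pi$ satisfy
\begin{equation}\label{Pibounds}
|\partial_sf|+|\partial_tf|+|\nabla^2f|+\sqrt s\,|\nabla\partial_sf|\le C\mu(s),\qquad|\nabla f|\le C\min\Big\{\sqrt{\mu(s)},\ \frac A{\sqrt s},\ \sqrt w\Big\}.
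\end{equation}

\begin{lemma}\label{FRAME}
There are $L\times L$ matrix fields $e(s)$, for $0\le s\le S$, such that $\Pi e=e$, $ee^T=\Pi$, and almost everywhere
\begin{gather}
|\partial_se|+|\partial_te|+|\nabla^2e|+|\nabla e|^2\le C\mu(s),\qquad\sqrt s\,|\nabla e|\le CA,\label{e1}\\
|\nabla e|^2+|\Pi\partial_te|+|\Pi\Delta e|\le Cw,\qquad|\Pi\nabla e|\le C\big(A^{3/2}\M^{1/2}+S^{-1/2}\big),\label{e2}
\end{gather}
where $\partial_se$ is considered only for $s>0$. Moreover, the field $\Theta=\big(\Pi\partial_te,\ \Pi\Delta e,\ (I-\Pi)\Delta v\big)$ satisfies
\begin{equation}\label{e3}
|\Theta(0)-\Theta(\sigma)|\le CA_\sigma(t)^{1/2}\M\qquad\text{for }0<\sigma\le S .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Parallel transport.}
For $s>0$ the field $\Pi$ is smooth in $(s,x)$, and its $(s,x)$-derivatives are $C^1$ in $t$ by (W2). We define $e$ on $(0,S]$ by
\begin{equation}\label{transport}
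\partial_se=(\partial_s\Pi)e,\qquad e(S)=\Pi(S).
\end{equation}
Let $\alpha,\beta$ denote any of the variables $s,t,x_1,\dots,x_4$, and write $\Pi_\alpha=\partial_\alpha\Pi$. From $\Pi^2=\Pi$ we get $\Pi\Pi_\alpha=\Pi_\alpha(I-\Pi)$. Thus $Y=(I-\Pi)e$ solves $\partial_sY=-\Pi_sY$, and so it vanishes. Both $ee^T$ and $\Pi$ solve $\partial_sY=\Pi_sY+Y\Pi_s$, and so they coincide.

Let $D_\alpha=\Pi\partial_\alpha$. For a field $Y$ with $\Pi Y=Y$ we have
\begin{equation}\label{cov}
\partial_\alpha Y=D_\alpha Y+\Pi_\alpha Y,\qquad D_\alpha D_\beta Y=\Pi\partial_\alpha\partial_\beta Y+\Pi_\alpha\Pi_\beta Y,\qquad\big|\partial_s|Y|\big|\le|D_sY| .
\end{equation}
Equation \eqref{transport} says that $D_se=0$. With $R_\alpha=\Pi_s\Pi_\alpha-\Pi_\alpha\Pi_s$, it follows that
\begin{equation}\label{curv}
D_sD_\alpha e=R_\alpha e,\qquad D_sD_kD_je=D_k(R_je)+R_kD_je .
\end{equation}

\medskip\noindent\textbf{Step 2: Bounds for $s>0$.}
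By \eqref{Pibounds}, $|R_t|\le C\mu^2$ and $|R_j|\le CA\mu/\sqrt s$. Integrating from $s$ to $S$ and using \eqref{integrals}, we obtain
\[
|D_te(s)|\le C\mu(S)+CA\mu(s),\qquad|D_je(s)|\le C|\nabla\Pi(S)|+CA^{3/2}\sqrt{\mu(s)} .
\]
Recall that $\mu$ is non-increasing and that $\mu(S)\le A/S$. Together with \eqref{Pibounds} and \eqref{cov}, these inequalities prove all the bounds on first derivatives in \eqref{e1}--\eqref{e2}. In particular $|\nabla e|^2\le C\mu$, and then \eqref{curv} gives
\begin{equation}\label{second}
|D_sD_kD_je|\le C|\nabla\Pi_s||\nabla\Pi|+C|\Pi_s|\,\mu\le C\frac\mu{\sqrt s}|\nabla\Pi|+C\mu^2 .
\end{equation}
Another integration yields
\[
|D_kD_je(s)|\le C\mu(S)+CA\mu(s)+C\sqrt{A\mu(s)}\,\sup_{[s,S]}|\nabla\Pi|\le C\min\{\mu(s),w\}.
\]
By \eqref{cov}, this proves the bounds on second derivatives.

\medskip\noindent\textbf{Step 3: The limit $s\to0$.}
Let $0<s\le\sigma\le S$ and set $\mu'(s)=\min\{\M,A_\sigma/s\}$. Estimate \eqref{Pibounds}, with $\sigma$ in place of $S$, shows that $|\partial_sf|+\sqrt s\,|\nabla\partial_sf|\le C\mu'$ for $f=v$ and $f=\Pi$. By \eqref{normal} and \eqref{cov},
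\[
\Theta=\big(D_te,\ D_jD_je-\Pi_j\Pi_je,\ \Pi_j\partial_jv\big).
\]
We differentiate in $s$ and use \eqref{cov}, \eqref{curv} and the first inequality in \eqref{second}. Since $\mu\le(\M/s)^{1/2}$, we find
\[
|\partial_s\Theta|\le C\mu'\big(\mu+\sqrt{\mu/s}\,\big)\le C\M^{1/2}\frac{\mu'}{\sqrt s}.
\]
Hence $|\Theta(s)-\Theta(\sigma)|\le CA_\sigma^{1/2}\M$, by \eqref{integrals}.

Since $|\partial_se|+|\partial_s\Pi|\le C\M$, the fields $e(s)$ and $\Pi(s)$ converge boundedly and almost everywhere as $s\to0$. We call the first limit $e(0)$; the second is $P(u)$. The derivatives $\partial_te$, $\nabla^2e$ and $\Delta v$ converge weakly in $L^2$, and $\nabla e$ converges weakly in $L^4$. All the stated bounds are therefore inherited at $s=0$.
\end{proof}

\subsection{Decay of the amplitude at small scales}\label{sub:disp}

\begin{proposition}\label{DECAY}
If $\eta$ is small enough in terms of $N$, the following holds. For every $S\in(0,S_0]$ and $\delta\in(0,1/2]$ there is a constant $\Lambda=\Lambda(N,K,E_*,T,S,\delta)$ such that
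\begin{equation}\label{contraction}
\norm{A_{\sigma^2}}_{L^2(0,T)}\le\frac12\norm{A_S}_{L^2(0,T)}+\delta\sqrt T+\Lambda\big(\sqrt\sigma+\varepsilon\big)\qquad\text{for all }\sigma\in(0,S].
\end{equation}
\end{proposition}

\begin{proof}
The letter $\Lambda$ denotes constants with the dependence in the statement. We set
\[
a(t)=A_S(t)+\delta\in[\delta,1],\qquad\Psi=e(0)^TZ,\qquad B_\sigma(t)=\sup_{0<s\le\sigma}s\,\norm{\heat s\Psi(t)}_\infty .
\]

\noindent\textbf{Step 1: A Schr\"odinger equation for $\Psi$.}
In this step $e=e(0)$ and $b=\Delta u-\varepsilon\partial_tu$. By (W1) we may take $V=e\varphi$ in \eqref{weak}. The same field can be used in the identity $\iint(\Delta u\cdot\partial_tV+\partial_tu\cdot\Delta V)=0$, which holds for every admissible $V$. In the sense of distributions, we obtain
\begin{align*}
\partial_t(e^T\partial_tu)+\Delta(e^Tb)&=(\partial_te)^T\partial_tu-(\Delta e)^Tb+2\partial_j\big((\partial_je)^Tb\big),\\
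\partial_t(e^T\Delta u)-\Delta(e^T\partial_tu)&=(\partial_te)^T\Delta u+(\Delta e)^T\partial_tu-2\partial_j\big((\partial_je)^T\partial_tu\big).
\end{align*}
With $\widetilde Z=\partial_tu+ib$, these combine into
\begin{equation}\label{schr}
\partial_t\Psi-i\Delta\Psi=F+\diver G+\varepsilon\Delta(e^T\partial_tu),\qquad F=(\partial_te)^TZ+i(\Delta e)^T\widetilde Z,\qquad G_j=-2i(\partial_je)^T\widetilde Z .
\end{equation}
By \eqref{normal} and \eqref{refined}, the normal parts of $Z$ and $\widetilde Z$ are bounded by $Cw$. Thus, for any matrix $Y$,
\[
|Y^TZ|+|Y^T\widetilde Z|\le C|P(u)Y|\,\M+C|Y|\,w .
\]
Lemma \ref{FRAME} then gives
\[
|F|\le Cw\M,\qquad|G|\le C\big(A^{3/2}\M^{1/2}+S^{-1/2}\big)\M+Cw^{3/2},\qquad|\Psi|\le C\M .
\]
By \eqref{Msplit} and Young's inequality, we can write $F=F^\sharp+F^\flat$, $G=G^\sharp+G^\flat$ and $\Psi=\Psi^\sharp+\Psi^\flat$, where
\begin{equation}\label{split}
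|F^\sharp|\le Cam^2,\qquad|G^\sharp|\le C(am)^{3/2},\qquad|\Psi^\sharp|\le Cm,\qquad|F^\flat|+|G^\flat|+|\Psi^\flat|\le\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 2: Linear estimates.}
For $z=s+ir$ we have $|g_z(x)|=(4\pi|z|)^{-2}\exp(-s|x|^2/4|z|^2)$. Consequently, for $j=0,1$,
\begin{equation}\label{kernel}
\norm{\nabla^jg_{s+ir}}_\infty\le\frac{Cs^{-j/2}}{s^2+r^2},\qquad\norm{\nabla^jg_{s+ir}}_1\le Cs^{-j/2}\Big(1+\frac{r^2}{s^2}\Big),\qquad\norm{\Delta g_{s+ir}}_2\le Cs^{-2}.
\end{equation}
Define the seminorms
\[
[f]_s^2=s\int_\R\norm{g_{s+ir}*f}_\infty^2\dd r .
\]
We claim that
\begin{equation}\label{strichartz}
[f]_s\le C\norm f_2,\qquad[\sqrt s\diver q]_s\le C\norm q_2,\qquad\sum_{s\in2^{\mathbb Z}}[f]_s^2\le C\norm f_2^2 .
\end{equation}
The first bound is the usual $TT^*$ argument. It is dual to
\[
\Big\|\int_\R g_{s-ir}*\Phi(r)\dd r\Big\|_2^2\le C\iint\frac{\norm{\Phi(r)}_1\norm{\Phi(r')}_1}{s^2+(r-r')^2}\dd r\dd r'\le\frac Cs\int_\R\norm{\Phi(r)}_1^2\dd r .
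\]
The second bound follows from the first and from $g_{s+ir}=g_{s/2+ir}*g_{s/2}$. For the third, set $f_\rho=(\heat{(\rho/2)}-\heat{(3\rho/2)})f$. Then $\heat sf=\sum_{j\ge0}\heat{2^{j-1}s}f_{2^js}$, and the first bound gives $[f]_s\le C\sum_{j\ge0}2^{-j/2}\norm{f_{2^js}}_2$. Plancherel's theorem gives $\sum_{\rho\in2^{\mathbb Z}}\norm{f_\rho}_2^2\le C\norm f_2^2$. The claim follows by Young's inequality for sequences.

\medskip\noindent\textbf{Step 3: Duhamel's formula with an artificial damping.}
Fix a dyadic $s\le\sigma$, and set
\[
\gamma(t)=\frac{a(t)^2}s,\qquad\kappa(t,\tau)=\exp\Big(-\int_\tau^t\gamma\Big).
\]
Then $\kappa(t,\tau)\le\exp(-\delta^2(t-\tau)/s)$ and $\int_0^t\kappa(t,\tau)\gamma(\tau)\dd\tau\le1$. We add $\gamma\Psi$ to both sides of \eqref{schr}. The resulting source is $f_1+\gamma f_2+f_3$, where
\begin{align*}
f_1&=F^\sharp+\diver\big(G^\sharp\mathbf 1_{\{sm>a\}}\big),\\
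f_2&=\Psi^\sharp+\sqrt s\diver q_s,\qquad q_s=\sqrt s\,a^{-2}G^\sharp\mathbf 1_{\{sm\le a\}},\\
f_3&=\gamma\Psi^\flat+F^\flat+\diver G^\flat+\varepsilon\Delta(e^T\partial_tu).
\end{align*}
The kernels $g_z$ are Schwartz functions and $\Psi$ is weakly continuous in $L^2$. Hence Duhamel's formula is valid, and it reads
\[
s\,\heat s\Psi(t)=s\,\kappa(t,0)\,g_{s+it}*\Psi(0)+s\int_0^t\kappa(t,\tau)\,g_{s+i(t-\tau)}*(f_1+\gamma f_2+f_3)(\tau)\dd\tau .
\]
Let $J_0^s(t),\dots,J_3^s(t)$ be the $L^\infty(\R^4)$ norms of the four contributions on the right-hand side.

For the initial term, \eqref{strichartz} gives
\[
\sum_{s\le\sigma}\int_0^TJ_0^s(t)^2\dd t\le\sum_{s\le\sigma}s\,[\Psi(0)]_s^2\le CE_*\sigma .
\]

Consider $f_1$. On the set $\{sm>a\}$ we have $|G^\sharp|\le C\sqrt s\,am^2$. By \eqref{Msplit}, \eqref{split} and the first bound in \eqref{kernel},
\[
J_1^s(t)\le C\eta^2\int_0^t\frac{s\,a(\tau)}{s^2+(t-\tau)^2}\dd\tau\le C\eta^2a^*(t).
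\]
Here $a^*$ is the maximal function in time of $a\mathbf 1_{[0,T]}$. This bound does not depend on $s$.

Consider $f_2$. We apply the Cauchy--Schwarz inequality with respect to the measure $\kappa\gamma\dd\tau$, and then use $\kappa\le1$:
\[
J_2^s(t)^2\le s\int_0^ta(\tau)^2\norm{g_{s+i(t-\tau)}*f_2(\tau)}_\infty^2\dd\tau,\qquad\text{so that}\qquad\int_0^TJ_2^s(t)^2\dd t\le\int_0^Ta(\tau)^2\,[f_2(\tau)]_s^2\dd\tau .
\]
By \eqref{split}, $|q_s|^2\le Cm^2(sm/a)\mathbf 1_{\{sm\le a\}}$. The sum of this expression over dyadic $s$ is at most $Cm^2$. Therefore \eqref{strichartz} and \eqref{Msplit} imply
\[
\sum_{s\le\sigma}\int_0^TJ_2^s(t)^2\dd t\le C\int_0^Ta(\tau)^2\norm{m(\tau)}_2^2\dd\tau\le C\eta^2\norm a_{L^2(0,T)}^2 .
\]

Consider $f_3$. Since $\gamma\le1/s$ and $s\le1$, the last two bounds in \eqref{kernel} give
\[
J_3^s(t)\le s\int_0^\infty\mathrm e^{-\delta^2r/s}\Big(\frac\Lambda s\Big(1+\frac{r^2}{s^2}\Big)+\frac{C\varepsilon\sqrt{E_*}}{s^2}\Big)\dd r\le\Lambda(s+\varepsilon).
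\]

The function $s\mapsto\norm{\heat s\Psi}_\infty$ is non-increasing. So $B_\sigma$ is at most twice the corresponding supremum over dyadic $s\le\sigma$. We bound the suprema of $J_0^s$ and $J_2^s$ by square sums, and use the maximal theorem for $a^*$. This yields
\begin{equation}\label{Bbound}
\norm{B_\sigma}_{L^2(0,T)}\le C\eta\norm a_{L^2(0,T)}+\Lambda\big(\sqrt\sigma+\varepsilon\big).
\end{equation}

\medskip\noindent\textbf{Step 4: Return from $\Psi$ to $u$.}
Fix $t$, and write $Z(s)=\heat sZ=\partial_tU+i\Delta U$. Let $f$ be either $e^T$ or $I-\Pi$. By \eqref{Ubounds}, \eqref{Pibounds} and Lemma \ref{FRAME},
\[
\big|(\partial_s-\Delta)(fZ)\big|=\big|(\partial_sf-\Delta f)Z-2\partial_jf\,\partial_jZ\big|\le C\mu^2+C\sqrt w\,\frac\mu{\sqrt s}.
\]
By \eqref{integrals}, the integral of the right-hand side over $(0,S)$ is at most $Cw$. Let $2s\le\sigma$. Since $g_{2s-s'}\le4g_{2s}$ for $0\le s'\le s$, Duhamel's formula for the heat equation gives
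\[
\big|\heat s\big(f(s)Z(s)\big)-\heat{2s}\big(f(0)Z\big)\big|\le C\,\heat{2s}w .
\]
We also have
\[
\big|\heat s\big(f(s)Z(s)\big)-f(s)Z(2s)\big|\le C\sqrt s\,\norm{\nabla f(s)}_\infty\norm{Z(s)}_\infty\le CA^2/s .
\]
Now $f(0)Z=\Psi$ if $f=e^T$, while $|f(0)Z|\le Cw$ if $f=I-\Pi$. Since $ee^T=\Pi$, we have
\[
|Z(2s)|\le|e(s)^TZ(2s)|+|(I-\Pi(s))Z(2s)| .
\]
Finally, $s\,\heat{2s}w\le C\eta A+s/S$ by \eqref{Msplit}, and $A\le C\sqrt\eta$ by \eqref{Asmall}. Combining these facts, we arrive at
\begin{equation}\label{Zbound}
\sup_{0<s\le\sigma}s\,\norm{Z(s)}_\infty\le B_\sigma+C\sqrt\eta\,A+C\sigma/S .
\end{equation}

It remains to estimate the gradient. We have $\nabla U(s)=\nabla U(\sigma)-\int_s^\sigma\nabla\Delta U(s')\dd s'$, and $\norm{\nabla\Delta U(s')}_\infty\le C(s')^{-1/2}\norm{Z(s'/2)}_\infty$. For $s\le\sigma^2$ it follows that
\[
\sqrt s\,\norm{\nabla U(s)}_\infty\le\sqrt\sigma+C\sup_{0<s'\le\sigma}s'\norm{Z(s')}_\infty .
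\]
Together with \eqref{Zbound}, this gives $A_{\sigma^2}\le CB_\sigma+C\sqrt\eta\,A_S+\Lambda\sqrt\sigma$. By \eqref{Bbound},
\[
\norm{A_{\sigma^2}}_{L^2(0,T)}\le C\sqrt\eta\,\norm{A_S+\delta}_{L^2(0,T)}+\Lambda\big(\sqrt\sigma+\varepsilon\big).
\]
The constant $C$ depends only on $N$. We fix $\eta$ so that $C\sqrt\eta\le1/2$, which proves \eqref{contraction}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{COMP}.]
Let $\eta$ be as in Proposition \ref{DECAY}, and pass to a subsequence satisfying \eqref{conv}. A superscript $k$ marks the objects associated with $u^k$.

\medskip\noindent\textbf{Step 1: The amplitude vanishes.}
The function $\mathfrak a(S)=\limsup_k\norm{A_S^k}_{L^2(0,T)}$ is bounded and non-decreasing on $(0,S_0]$. Let $\mathfrak a_0$ be its limit at zero. In \eqref{contraction} we let first $k\to\infty$ and then $\sigma\to0$. This gives $\mathfrak a_0\le\frac12\mathfrak a(S)+\delta\sqrt T$. Letting $S\to0$ and $\delta\to0$, we conclude that
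\begin{equation}\label{vanish}
\lim_{S\to0}\limsup_{k\to\infty}\norm{A_S^k}_{L^2(0,T)}=0 .
\end{equation}

\medskip\noindent\textbf{Step 2: Strong convergence of the covariant derivatives.}
We apply Lemma \ref{FRAME} with $S=S_0$. Fix $\sigma\in(0,S_0]$. By \eqref{conv}, all spatial derivatives of $U^k$ and $\partial_tU^k$ converge pointwise and boundedly on $[\sigma,S_0]\times[0,T]\times\R^4$. We apply Gronwall's lemma to \eqref{transport} and to its derivatives. It shows that $e^k(\sigma)$ and $\Theta^k(\sigma)$ converge pointwise and boundedly, and hence in $L^2_{\rm loc}$. On the other hand, \eqref{e1} and \eqref{e3} give
\[
\int_0^T\norm{e^k(0)-e^k(\sigma)}_2^2+\norm{\Theta^k(0)-\Theta^k(\sigma)}_2^2\dd t\le CE_*\Big(T\sigma^2+\int_0^TA_\sigma^k\dd t\Big).
\]
By \eqref{vanish}, $e^k(0)$ and $\Theta^k(0)$ are Cauchy sequences in $L^2_{\rm loc}$.

From now on $e^k=e^k(0)$, and $e$ denotes its limit. Along a subsequence, $u^k$ and $e^k$ converge almost everywhere. Thus $P(u)e=e$ and $ee^T=P(u)$. By \eqref{e1}, $\partial_te^k$ and $\nabla^2e^k$ are bounded in $L^\infty(0,T;L^2)$. They converge weakly, and $\nabla e^k\to\nabla e$ in $L^2_{\rm loc}$ by interpolation. The strong limit of $\Theta^k(0)$ agrees with its weak limit, so
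\begin{equation}\label{strong}
\big(P(u^k)\partial_te^k,\ P(u^k)\Delta e^k,\ (I-P(u^k))\Delta u^k\big)\to\big(P(u)\partial_te,\ P(u)\Delta e,\ (I-P(u))\Delta u\big)\quad\text{in }L^2_{\rm loc}.
\end{equation}

\medskip\noindent\textbf{Step 3: The limit equation.}
Let $\varphi$ be a smooth test function and set $V^k=e^k\varphi$. By (W1) and \eqref{normal},
\[
\iint-\partial_tu^k\cdot P(u^k)\partial_tV^k+\Delta u^k\cdot P(u^k)\Delta V^k+(I-P(u^k))\Delta u^k\cdot\Delta V^k\dd x\dd t=\varepsilon_k\iint\partial_tu^k\cdot\Delta V^k\dd x\dd t .
\]
The right-hand side tends to zero. By \eqref{strong}, each product on the left has one factor that converges strongly in $L^2$ on the support of $\varphi$, and one that converges weakly. Hence $u$ satisfies \eqref{weak} with $\varepsilon=0$ and $V=e\varphi$. By (W1), we may replace $\varphi$ with the admissible field $e^T\varphi$. Since $ee^T=P(u)$, the map $u$ is a weak biharmonic wave map.
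\end{proof}

\section{Global existence of weak solutions: the limit \texorpdfstring{$\varepsilon\to0$}{epsilon to 0}}

\begin{proof}[Proof of Theorem \ref{MR}.]
Set $\theta=\eta^2/16$ and $E_0=E(u_0,u_1)$. Let $u^k$ be the solutions of Theorem \ref{VISC} with data $(u_0,u_1)$ and $\varepsilon_k=1/k$. By (W3) and a diagonal argument, a subsequence satisfies \eqref{conv} for every $T$. The limit $u$ has data $(u_0,u_1)$. Its energy $E_u(t)=\frac12\norm{Z(t)}_2^2$ is lower semicontinuous and bounded by $E_0$. Define
\[
T_1=\inf\{t\ge0:\ E_u(t)\le E_0-\theta\},\qquad\inf\emptyset=\infty .
\]
By lower semicontinuity, $T_1>0$, and $E_u(T_1)\le E_0-\theta$ if $T_1$ is finite.

We claim that $u$ is a weak biharmonic wave map on $[0,T_1)$. Fix $t_0<T_1$. The energy inequality for $u^k$ gives
\[
\norm{Z^k(t)-Z(t_0)}_2^2\le2\big(E_0-E_u(t_0)\big)-2\operatorname{Re}\langle Z^k(t)-Z(t_0),Z(t_0)\rangle .
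\]
The first term on the right is strictly smaller than $2\theta$. The second tends to zero as $k\to\infty$ and $t\to t_0$, by \eqref{conv} and the weak continuity of $Z$. Hence, for large $k$ and for $t$ in a neighborhood of $t_0$,
\[
\norm{H^k(t)-H(t_0)}_2\le\sqrt2\,\norm{Z^k(t)-Z(t_0)}_2\le2\sqrt\theta=\frac\eta2 .
\]
Choose $K\ge1$ such that $\norm{(H(t_0)-K)_+}_2\le\eta/2$. Then \eqref{Key} holds on this neighborhood, and Theorem \ref{COMP} shows that $u$ is a weak solution there. A partition of unity in time proves the claim.

If $T_1=\infty$, the construction is complete. Otherwise, by (W2), the pair $(u(T_1),\partial_tu(T_1))$ satisfies (A.2) and has energy at most $E_0-\theta$. We repeat the construction from these data and glue the two solutions. Each restart lowers the energy by at least $\theta$, so there are at most $E_0/\theta$ restarts. The result is a weak biharmonic wave map on $[0,\infty)$ with $E_u\le E_0$.

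Finally, $Z(t)\rightharpoonup Z(0)$ as $t\to0$, and $\norm{Z(t)}_2\le\norm{Z(0)}_2$. The convergence is therefore strong, which proves the statement on the initial data.
\end{proof}

\end{document}
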